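\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Extraction of Entangled Spin-Qubits from\\
Correlated States of Many Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two fermions in four modes carry a well-known correlation measure, which is
maximal for the spin singlet on two quantum dots. We extend its operational
meaning to any number of fermions and modes. Let $F$ be the largest squared
overlap of a pure state with a Slater determinant. We prove that quadratic
Hamiltonians and the detection of single modes turn one copy of the state
into an exact singlet with an optimal probability between $1-F^2$ and
$2(1-F)$. The conversion succeeds with certainty whenever a natural
occupation number equals $1/2$. If pairing terms are forbidden, the
probability is still at least $(1-F)/60$, and it is asymptotic to $2(1-F)$
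for weak correlations. None of these bounds depends on the size of the system.
\end{abstract}

\section{Introduction}

Entanglement is useful largely because it can be brought into a standard
form, the singlet of two qubits. For pure states of two distinguishable
parties this is well understood \cite{BBPS,LoPopescu}. If $z_1$ is the
largest Schmidt coefficient, local operations and classical communication
turn a single copy into a singlet with optimal probability
$\min\{1,2(1-z_1^2)\}$.

Electrons in tunnel-coupled quantum dots \cite{LD} are indistinguishable, and
their uncorrelated states are the Slater determinants. The corresponding
theory for two fermions was developed in Refs.~\cite{SLM,SCKLL,Eckert} and
reviewed by Schliemann and Loss \cite{SL}. It provides the Slater
decomposition and, for four modes, a correlation measure $\eta$ which
vanishes exactly on determinants. A square root of a swap raises $\eta$ from
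zero to one and leaves the two spins maximally entangled. In this way
fermionic correlation appears as a resource for entangled qubits. The
measure $\eta$ and this interpretation, however, refer to two particles in
four modes.

Many correlation measures for larger systems have since been found. Those
built from the one-body density matrix or the covariance matrix
\cite{GR,GDR,Tarabunga,Leone} include monotones under noninteracting
operations, and there is a majorization theory for such operations
\cite{Turkeshi}. Monotones limit what can be extracted from a state but do
not supply a protocol. On the constructive side, Bravyi \cite{Bravyi06} showed
that the maximally correlated four-mode state makes noninteracting fermions
universal for quantum computation. The many-copy distillation of noisy
inputs is studied in Refs.~\cite{Bravyi06,Luo}. The result closest to ours is
due to Hebenstreit {\em et al.} \cite{Hebenstreit}, who proved that every
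pure non-Gaussian state can be reduced to some non-Gaussian four-mode state.
They remove one mode at a time and keep a favorable measurement outcome at
each step. This gives a positive probability, but no estimate of it or of the
correlation that is left. To our knowledge it has remained open whether
correlations spread over many modes can be collected without a loss that
grows with the system.

In this article we show that they can. For an arbitrary pure state we
determine the optimal probability of extracting an exact singlet up to a
factor of at most $4/3$, and exactly to leading order for weak correlations.
For two fermions in any number of modes we find its exact value. We first
allow pairing terms, as induced by a superconductor, and then treat
operations which conserve the particle number.

\section{Correlated fermions and noninteracting operations}

We consider $n$ modes with creation operators $f^+_a$ and occupations
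$\hat n_a=f^+_af_a$. In an array of dots, a mode is an orbital together with a
spin direction. The simplest correlated system consists of two fermions in
four modes. A normalized state $\sum_{a<b}W_{ab}f^+_af^+_b|0\rangle$ has the
correlation measure \cite{SLM,SL}
\begin{equation}
\eta=2\,|W_{12}W_{34}-W_{13}W_{24}+W_{14}W_{23}|\,.
\label{eta}
\end{equation}
A change of orbitals gives the Slater decomposition
$(z_1f^+_1f^+_2+z_2f^+_3f^+_4)|0\rangle$ with $z_1\geq z_2\geq0$ and
$\eta=2z_1z_2$. Thus every state with $\eta=1$ is equivalent to
\begin{equation}
|S\rangle=\frac{1}{\sqrt2}\left(f^+_1f^+_2+f^+_3f^+_4\right)|0\rangle\,.
\end{equation}
With a suitable labeling of the modes this is the spin singlet with one
electron on each of two dots, and we call it the singlet.

For a normalized state $|\psi\rangle$ of $N$ fermions, $0<N<n$, we put
\begin{equation}
F=\max_{\Phi}|\langle\Phi|\psi\rangle|^2\,,\qquad
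D=\max\{1-\lambda_N,\lambda_{N+1}\}\,.
\end{equation}
The maximum runs over all Slater determinants, and
$\lambda_1\geq\dots\geq\lambda_n$ are the natural occupation numbers, i.e.\
the eigenvalues of $\langle f^+_af_b\rangle$. Both $1-F$ and $D$ are
continuous in $\psi$ and vanish on determinants.

A {\em protocol} is a finite sequence of the following steps, chosen in
dependence on the known input state and on earlier outcomes:
\begin{itemize}
\item[(i)] adding a mode which is empty or occupied;
\item[(ii)] evolution under a one-body Hamiltonian
$\sum_{a,b}h_{ab}f^+_af_b$;
\item[(iii)] measuring the occupation of one mode, which may then be removed.
\end{itemize}
A measurement of only the total charge on a dot is not included, since it can
create entanglement from determinants \cite{Beenakker,Bouvrie}. Let $p_0$ be
the supremum, over all protocols acting on one copy of $|\psi\rangle$, of the
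probability to announce success and leave four modes exactly in $|S\rangle$.
Let $p\geq p_0$ be the same quantity when (ii) may also contain pairing terms
$\Delta_{ab}f^+_af^+_b+{\rm h.c.}$ Our results are that, {\em for all $N$,
$n$ and $|\psi\rangle$,}
\begin{gather}
1-F^2\;\leq\;p\;\leq\;\min\{1,2(1-F)\}\,,
\label{A}\\
p\;\geq\;\min\{1,2D\}\,,
\label{B}\\
p_0\;\geq\;\frac{1-F}{60}\,,\qquad
p_0\;\geq\;2(1-F)\left[1-\sqrt5\,(1-F)^{1/4}\right].
\label{C}
\end{gather}
The two sides of (\ref{A}) differ by a factor of at most $4/3$, and by the
amount $\min\{F,1-F\}^2$. In the rest of this section we prove the upper bound
and prepare two tools for the lower bounds.

Define Majorana operators $c_{2a-1}=f_a+f^+_a$ and $c_{2a}=-i(f_a-f^+_a)$, so
that $ic_{2a-1}c_{2a}=2\hat n_a-1$. For $u\in\mathbb R^{2n}$ write
$c(u)=\sum_ju_jc_j$; then $\{c(u),c(v)\}=2u\cdot v$. The {\em covariance
matrix} of a state is the real antisymmetric form
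\begin{equation}
M(u,v)=\frac i2\left\langle[c(u),c(v)]\right\rangle\,.
\end{equation}
We use the following standard facts \cite{TD,Bravyi05}. Quadratic Hamiltonians,
pairing included, generate all rotations $c(u)\mapsto c(Ru)$ with
$R\in SO(2n)$. The states obtained in this way from occupation number basis
states are called {\em Gaussian}, and they include the determinants. For each
sequence of outcomes a protocol maps a Gaussian state to a multiple of a
Gaussian state, and without pairing it maps a determinant to a multiple of a
determinant. Our proof of (\ref{A}) will also cover any pure state of definite
parity, with $F$ maximized over Gaussian states.

The upper bound in (\ref{A}) is an instance of the familiar monotonicity of
geometric measures \cite{Wei}. A Gaussian state of four modes is a $+1$
eigenvector of $ic(u)c(v)$ for some orthonormal $u,v$. The singlet has $M=0$,
so its weight in that eigenspace is $1/2$. Its squared overlap with a Gaussian
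state is therefore at most $1/2$. Now take a protocol with success probability
$p'$ and Kraus operators $K_x$. We may assume that after a success all modes
but the four output modes are measured and removed. Let $\Phi$ be Gaussian,
and put $q_x=\|K_x\Phi\|^2$ and $P_x=\|K_x\psi\|^2$. Set $\epsilon_x=1/2$ for
successful outcomes and $\epsilon_x=1$ for the others. Then
\begin{equation}
|\langle\Phi|\psi\rangle|
\leq\sum_x|\langle K_x\Phi|K_x\psi\rangle|
\leq\sum_x\sqrt{q_xP_x\epsilon_x}
\leq\sqrt{1-p'/2}\,,
\end{equation}
which gives $p\leq2(1-F)$.

Our first tool is a weak measurement. {\em For any mode $f$ with occupation
$\hat n$ and any $\alpha,\beta\in[0,1]$, steps (i)--(iii) without pairing
realize the Kraus operators}
\begin{equation}
K_+=\sqrt\alpha\,\hat n+\sqrt\beta\,(1-\hat n)\,,\qquad
K_-=\sqrt{1-\alpha}\,\hat n+\sqrt{1-\beta}\,(1-\hat n)\,.
\label{weak}
\end{equation}
By interchanging the outcomes we may assume $\alpha\geq\beta$. Add an empty
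mode $e$ and an occupied mode $o$, and measure the occupation of the orbital
\[
g^+=\sqrt{\alpha-\beta}\,f^++\sqrt{1-\alpha}\,e^++\sqrt\beta\,o^+\,.
\]
If $g$ is found occupied, the vectors $o^+|0\rangle$ and $o^+f^+|0\rangle$
are projected to $\sqrt\beta\,g^+|0\rangle$ and
$\sqrt\alpha\,g^+g_1^+|0\rangle$. Here
$\sqrt\alpha\,g_1^+=\sqrt\beta\,f^+-\sqrt{\alpha-\beta}\,o^+$ is orthogonal to
$g^+$. If $g$ is found empty, they are projected to
$\sqrt{1-\beta}\,g_2^+|0\rangle$ and $\sqrt{1-\alpha}\,g_2^+g_3^+|0\rangle$,
with a suitable orthonormal basis $g_2,g_3$ of the plane orthogonal to $g$.
In either case one orbital is certainly occupied and one is certainly empty.
Removing these two and renaming $g_1$ or $g_3$ as $f$ gives (\ref{weak}).

If the occupation of $f$ is not sharp, the state belongs to a family
\begin{equation}
|\psi(t)\rangle=\sqrt t\,f^+|A\rangle+\sqrt{1-t}\,|B\rangle\,,
\label{family}
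\end{equation}
where $|A\rangle,|B\rangle$ are unit vectors with $f$ empty and $0<t<1$. Given
$0\leq t_-<t<t_+\leq1$, put $\kappa=(t-t_-)/(t_+-t_-)$,
$\alpha=\kappa t_+/t$ and $\beta=\kappa(1-t_+)/(1-t)$. These numbers lie in
$[0,1]$, and (\ref{weak}) produces
\begin{equation}
|\psi(t_+)\rangle\ \hbox{with probability}\ \kappa\,,\qquad
|\psi(t_-)\rangle\ \hbox{with probability}\ 1-\kappa\,.
\label{split}
\end{equation}
As an example, take two fermions in four modes with $t=z_1^2$, $t_-=1/2$ and
$t_+=1$. This is the filter of Ref.~\cite{BBPS}, and it yields the singlet
with probability $2z_2^2$. Since $F=z_1^2$, it meets the upper bound:
\begin{equation}
p_0=p=1-\sqrt{1-\eta^2}\qquad(N=2,\ n=4)\,.
\label{four}
\end{equation}

The second tool is a steering property. {\em Let $\chi$ be a continuous real
function of $N$-fermion states which vanishes on determinants, and let
$\chi(\psi)\geq\chi_0>0$. Then at most $n$ weak measurements convert
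$|\psi\rangle$ with certainty into states with $\chi=\chi_0$.} To see this,
go through the modes in turn as long as $\chi>\chi_0$, skipping those with
sharp occupation. In (\ref{split}) choose $t_\pm$ as the points nearest to $t$
on either side at which $\chi(\psi(t_\pm))=\chi_0$. If there is no such point
on one side, take the endpoint $0$ or $1$. After the measurement either
$\chi=\chi_0$, or the mode has become sharp and, by continuity, still
$\chi>\chi_0$. Sharp modes stay sharp. A state with all modes sharp has
$\chi=0$, so every branch must reach $\chi_0$.

\section{Extraction of a singlet in the presence of pairing}

The central result of this section is the following. {\em A pure state of
definite parity whose covariance matrix is singular can be converted into the
singlet with certainty.} The idea is to remove the modes one by one, each time
by a measurement for which both outcomes preserve a null vector of $M$.

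Adding empty modes if necessary, we assume $n\geq4$. Let $u_0$ be a unit
vector with $M(u_0,\cdot)=0$, and let $V$ be its orthogonal complement, of
dimension $2n-1$. Then $\langle c(u_0)c(w)\rangle=0$ for all $w\in V$. On $V$
we define the trilinear form
\begin{equation}
T(u,v,w)=\langle c(u_0)\,c(u)\,c(v)\,c(w)\rangle\,.
\end{equation}
Since $c(u)^2=|u|^2$, it vanishes whenever two adjacent arguments are equal,
and hence it is alternating. It is also real, because a product of four
different Majorana operators is Hermitian.

We claim that for $n\geq5$ there are orthonormal $u,v\in V$ with
\begin{equation}
T(u,v,w)=0\qquad\hbox{for all }w\in V\,.
\label{line}
\end{equation}
For a unit vector $u\in V$, the relation $(L_uv)\cdot w=T(u,v,w)$ defines an
antisymmetric operator $L_u$ on the tangent space at $u$ of the unit sphere
$\mathbb S^{2n-2}\subset V$. If (\ref{line}) had no solution, every $L_u$
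would be invertible. Then
\begin{equation}
J_u=L_u\left(-L_u^2\right)^{-1/2}
\end{equation}
would be a continuous field of operators on the tangent spaces with
$J_u^2=-1$, i.e.\ an almost complex structure. By the theorem of Borel and
Serre \cite{BorelSerre}, the only spheres of positive dimension with such a
structure are $\mathbb S^2$ and $\mathbb S^6$. As $2n-2\geq8$, the claim
follows. Solutions of (\ref{line}) are known as singular lines of $T$
\cite{DraismaShaw}, and the topological argument is a classical one in the
theory of vector products \cite{Eckmann}.

Now measure $ic(u)c(v)$. This is done by rotating $u,v$ into the Majorana
directions of one mode and measuring its occupation. The projectors are
$\Pi_\pm=(1\pm ic(u)c(v))/2$. For $w\in V$ orthogonal to $u$ and $v$, they
commute with $c(u_0)c(w)$, and
\begin{equation}
\langle\Pi_\pm\,c(u_0)c(w)\,\Pi_\pm\rangle
=\frac12\langle c(u_0)c(w)\rangle\pm\frac i2\,T(w,u,v)=0\,.
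\end{equation}
Thus, for either outcome, the remaining $n-1$ modes are in a pure state of
definite parity whose covariance matrix still annihilates $u_0$. We repeat
the step until four modes are left. At that point the sphere is
$\mathbb S^6$ and the argument stops.

It remains to identify the four-mode state. We recall its normal form, which
is known \cite{GR,Hebenstreit}. An odd state is first made even by the
rotation $c_1c_9=\exp(\pi c_1c_9/2)$, where $c_9$ belongs to an additional
empty mode that is thereby filled and can be removed. Next, rotate a Gaussian
state of maximal overlap into the vacuum. The overlap is nonzero and
stationary under all pairing Hamiltonians, so all two-particle amplitudes
vanish. The state is therefore
\begin{equation}
\left(z_1+z_2f^+_1f^+_2f^+_3f^+_4\right)|0\rangle\,.
\end{equation}
Its covariance matrix consists of four $2\times2$ blocks with off-diagonal
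entries $\pm(|z_1|^2-|z_2|^2)$. The transformations used preserve the
singularity of $M$, so $|z_1|=|z_2|$. A particle-hole transformation of the
modes $1,2$ and a phase rotation now give $|S\rangle$, as claimed.

We turn to arbitrary states. Call the mode $1$ {\em natural} if
$\langle f^+_1f_a\rangle=\langle f_1f_a\rangle=0$ for all $a\neq1$. At fixed
particle number, every eigenvector of the one-body density matrix defines such
a mode. For a general state of definite parity, one is obtained by rotating
$M$ to block-diagonal form. In the family (\ref{family}) with $f=f_1$, both
expectation values are proportional to $\sqrt{t(1-t)}$. Hence a natural mode
stays natural when $t$ is changed. At $t=1/2$ the first row of $M$ vanishes,
and we obtain the singlet with certainty.

Let a natural mode have occupation $t$, and put $\mu=\min\{t,1-t\}$. If
$0<\mu<1/2$, apply (\ref{split}) with the two points $1/2$ and the nearer of
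$0,1$. With probability $2\mu$ we reach $t=1/2$ and succeed. Otherwise the
state is projected onto the more probable occupation of this mode. The same
statements hold trivially for $\mu=0$ and $\mu=1/2$. After a failure we choose
a natural mode of the new state among the remaining modes, and so on.

Let $\mu_1,\dots,\mu_n$ be the values met along this sequence of projections;
if some $\mu_k=1/2$, we continue the sequence with either occupation. The
protocol fails with probability $\prod_k(1-2\mu_k)$. On the other hand, the
$n$ projections concern mutually orthogonal modes, so their product projects
onto a single Gaussian state $\Phi$. At fixed particle number only orbital
rotations were used, and $\Phi$ is a Slater determinant. Its squared overlap
with $\psi$ is the probability $\prod_k(1-\mu_k)$ of finding these
occupations in an ordinary sequential measurement. Therefore
\begin{equation}
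1-p\;\leq\;\prod_{k=1}^n(1-2\mu_k)\;\leq\;\prod_{k=1}^n(1-\mu_k)^2
\;=\;|\langle\Phi|\psi\rangle|^4\;\leq\;F^2\,.
\end{equation}
This completes the proof of (\ref{A}). The protocol needs at most $2n$ rounds
of measurement.

To prove (\ref{B}), suppose first that $D\geq1/2$. By the steering property
with $\chi=D$ we reach $D=1/2$ with certainty. Then $\lambda_N$ or
$\lambda_{N+1}$ equals $1/2$, so $M$ is singular and $p=1$. If $D<1/2$, there
is a natural mode with $\mu=D$, and the first step of the above protocol
already succeeds with probability $2D$.

As a consequence, $p=1$ for every state whose natural occupations are all
equal. Examples are the Laughlin states on a sphere and all total spin
singlets of singly occupied dots. Moreover, for two fermions the Slater
decomposition \cite{SCKLL} gives $\lambda_1=\lambda_2=F=z_1^2$, where $z_1$ is
the largest coefficient. Hence $D\geq1-F$, and (\ref{A}) and (\ref{B}) yield
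the exact value
\begin{equation}
p=\min\{1,2(1-z_1^2)\}\qquad(N=2,\ n\ \hbox{arbitrary})\,.
\end{equation}

\section{Extraction of a singlet without pairing}

The measurement of $ic(u)c(v)$ does not in general conserve the particle
number, so (\ref{C}) requires a different protocol. We first show how to use
the correlation between two given modes and the rest. Then we select these
modes at random by a sequence of weak measurements, an idea borrowed from the
random distillation of $W$ states by Fortescue and Lo \cite{Fortescue}.

Let $j,k$ be two modes, and write an unnormalized $N$-fermion vector as
\begin{equation}
|\xi\rangle=|A_0\rangle+f^+_j|A_1\rangle+f^+_k|A_2\rangle
+f^+_jf^+_k|A_3\rangle\,,
\label{xi}
\end{equation}
with $j$ and $k$ empty in all $|A_i\rangle$. Let $G$ be the $2\times2$ Gram
matrix of $|A_1\rangle,|A_2\rangle$. {\em There is a protocol without pairing
which, for certain outcomes $x$, leaves two fermions in four modes, with
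squared norms $P_x$ and correlation measures $\eta_x$ such that}
\begin{equation}
\sum_xP_x\eta_x\;\geq\;2\sqrt{\det G}-2\,\|A_0\|\,\|A_3\|\,.
\label{loc}
\end{equation}

For the proof we may assume $\det G>0$. Then $|A_1\rangle,|A_2\rangle$ span a
two-dimensional space $\cal C$ of states with a fixed particle number on
$m=n-2$ modes. We shrink $m$ by measurements which reveal nothing about a
state in $\cal C$, in the spirit of Refs.~\cite{Walgate,Gregoratti}. For a
normalized orbital $g\in\mathbb C^m$, compress $\hat n_g$ to $\cal C$. The
three Pauli components of the resulting $2\times2$ matrix are Hermitian forms
$g^\dagger H_sg$, $s=1,2,3$. The sum of $\hat n_g$ over an orthonormal basis is
the particle number, which is constant on $\cal C$. Hence each $H_s$ is
traceless.

By a theorem of Au-Yeung and Poon \cite{AuYeung}, for any three Hermitian
matrices of size $m\geq3$ the set of triples $(g^\dagger H_sg)_{s=1,2,3}$ with
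$|g|=1$ is convex. Here it contains the origin, which is its average over a
basis. So there is an orbital $g$ for which both $\hat n_g$ and $1-\hat n_g$
act on $\cal C$ as multiples of isometries. We measure this orbital and remove
it, abandoning an outcome which annihilates $\cal C$. The image of $\cal C$
again has dimension two and a fixed particle number, so we can continue until
$m=2$. The resulting Kraus operators obey
\begin{equation}
\langle K_xA_a|K_xA_b\rangle=q_xG_{ab}\quad(a,b=1,2)\,,\qquad
q_x>0\,,\qquad\sum_xq_x=1\,.
\end{equation}
On two modes, only the one-particle sector has dimension two. Therefore
$K_xA_1$ and $K_xA_2$ are one-particle states, $K_xA_0$ has two particles, and
$K_xA_3$ is a multiple of the vacuum. The coefficients of $K_xA_1,K_xA_2$ form
a determinant of modulus $q_x\sqrt{\det G}$. Equation (\ref{eta}) gives
\[
P_x\eta_x\geq2q_x\sqrt{\det G}-2\,\|K_xA_0\|\,\|K_xA_3\|\,.
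\]
Summing over $x$ with the Cauchy--Schwarz inequality proves (\ref{loc}).

Now let $|\psi\rangle$ be given, with $\delta=1-F>0$ and $r=\sqrt\delta$.
Choose the orbitals so that $|\Phi\rangle=f^+_1\cdots f^+_N|0\rangle$ is a
determinant of maximal overlap. Stationarity under orbital rotations gives the
Brueckner condition
\begin{equation}
\langle\Phi|f^+_jf_k|\psi\rangle=0\qquad(j\leq N<k)\,.
\label{Brueckner}
\end{equation}
Every basis determinant other than $\Phi$ has a first empty mode $j\leq N$ and
a first occupied mode $k>N$. Let $w_{jk}$ be the total weight in
$|\psi\rangle$ of the basis determinants with these values of $j$ and $k$, and
let $w_j=\sum_kw_{jk}$. Then $\sum_jw_j=\delta$. We define
\begin{equation}
\sigma_j=\frac{w_j}{r}\,,\qquad\tau_{jk}=\frac{r\,w_{jk}}{w_j}\,,
\end{equation}
with $\tau_{jk}=0$ if $w_j=0$. Thus $\sigma_j\tau_{jk}=w_{jk}$,
$\sum_j\sigma_j=r$ and $\sum_k\tau_{jk}\leq r<1$.

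The protocol has two stages, both of which use (\ref{weak}). In the first we
go through $j=1,\dots,N$. We stop on the outcome
$(1-\hat n_j)+\sqrt{\sigma_j}\,\hat n_j$ and proceed on the outcome
$\sqrt{1-\sigma_j}\,\hat n_j$. After a stop at $j$, we go through
$k=N+1,\dots,n$. We stop on the outcome
$\hat n_k+\sqrt{\tau_{jk}}\,(1-\hat n_k)$ and proceed on the outcome
$\sqrt{1-\tau_{jk}}\,(1-\hat n_k)$. If either stage does not stop, we give up.
After stops at $j$ and $k$ the unnormalized state is
$\sqrt{R_{jk}}\,|\xi_{jk}\rangle$, where
\begin{align}
R_{jk}&=\prod_{j'<j}(1-\sigma_{j'})\prod_{N<k'<k}(1-\tau_{jk'})\,,\\
|\xi_{jk}\rangle&=\left[1-\hat n_j+\sqrt{\sigma_j}\,\hat n_j\right]
\left[\hat n_k+\sqrt{\tau_{jk}}\,(1-\hat n_k)\right]
\prod_{j'<j}\hat n_{j'}\prod_{N<k'<k}(1-\hat n_{k'})\,|\psi\rangle\,.
\end{align}
To this state we apply the procedure leading to (\ref{loc}).

Put $a_{jk}=\sum_{k'>k}w_{jk'}$ and $b_{jk}=\sum_{j'>j}w_{j'k}$. The components
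(\ref{xi}) of $|\xi_{jk}\rangle$ satisfy
\begin{equation}
\|A_0\|^2=\tau_{jk}a_{jk}\,,\quad\|A_1\|^2\leq w_{jk}\,,\quad
\|A_2\|^2=w_{jk}\,,\quad\|A_3\|^2=\sigma_jb_{jk}\,.
\label{norms}
\end{equation}
The unit vector $f_j|\Phi\rangle$ has squared overlap $w_{jk}F$ with
$|A_1\rangle$, and by (\ref{Brueckner}) it is orthogonal to $|A_2\rangle$. The
squared distance of $|A_1\rangle$ from the line through $|A_2\rangle$ is thus
at least $w_{jk}F$, and $\det G\geq Fw_{jk}^2$. From now on let $x$ label the
retained outcomes of the whole protocol. Then (\ref{loc}) gives
\begin{equation}
\sum_xP_x\eta_x\;\geq\;2\sum_{j,k}R_{jk}
\left(\sqrt F\,w_{jk}-\sqrt{w_{jk}a_{jk}b_{jk}}\right).
\label{sum}
\end{equation}

We estimate these sums with the inequality
$\sum_{i<i'}y_iy_{i'}\leq\frac12(\sum_iy_i)^2$. It yields
\begin{equation}
\sum_kw_{jk}\sum_{k'<k}\tau_{jk'}=\sum_k\tau_{jk}a_{jk}\leq\frac{rw_j}{2}\,,
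\qquad
\sum_jw_j\sum_{j'<j}\sigma_{j'}=\sum_{j,k}\sigma_jb_{jk}\leq\frac{r\delta}{2}\,,
\label{halves}
\end{equation}
and also $\sum_{j,k}a_{jk}b_{jk}\leq\sum_{j<j'}w_jw_{j'}\leq\delta^2/2$.
Furthermore,
\[
\Big(1-\sum_{j'<j}\sigma_{j'}\Big)\Big(1-\sum_{k'<k}\tau_{jk'}\Big)
\;\leq\;R_{jk}\;\leq\;1\,,
\]
with both brackets nonnegative. Summing first over $k$ and then over $j$, we
find $\sum_{j,k}R_{jk}w_{jk}\geq\delta(1-r/2)^2$. By the Cauchy--Schwarz
inequality, $\sum_{j,k}\sqrt{w_{jk}a_{jk}b_{jk}}\leq r\delta/\sqrt2$. Together
with (\ref{norms})--(\ref{halves}) this gives
\begin{equation}
\sum_xP_x\leq P:=\delta\,(2+r)\,,\qquad
\sum_xP_x\eta_x\geq E:=2\delta\,\varphi(r)\,,
\end{equation}
where
\[
\varphi(r)=\sqrt{1-r^2}\,\Big(1-\frac r2\Big)^2-\frac{r}{\sqrt2}\,.
\]

Finally we apply the filter (\ref{four}) to each outcome. The function
$1-\sqrt{1-\eta^2}$ is convex and increasing, and it vanishes at zero. Add a
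fictitious outcome with $\eta=0$ and weight $P-\sum_xP_x$. For $E\geq0$,
Jensen's inequality then shows that
\begin{equation}
p_0\;\geq\;P-\sqrt{P^2-E^2}\;\geq\;\frac{E^2}{2P}\,.
\label{Jensen}
\end{equation}
For $r\leq1/4$ we have $\varphi(r)\geq1-r-r^2-r/\sqrt2\geq1-2r$. Hence
$P^2-E^2\leq20r\delta^2$ and $p_0\geq2\delta(1-\sqrt{5r})$. This is the second
inequality in (\ref{C}), which is trivial for larger $r$.

Moreover, $\varphi$ is decreasing and $\varphi(1/4)>0.56$. For
$\delta\leq1/16$ the last bound in (\ref{Jensen}) therefore gives
$p_0\geq0.27\,\delta$. If $\delta>1/16$, we first use the steering property
with $\chi=1-F$ to reach $\delta=1/16$ with certainty. In that case
$p_0\geq0.27/16>1/60$. This completes the proof of (\ref{C}).

\section{Summary}

We have shown that the distance $1-F$ of a pure many-fermion state from the
Slater determinants fixes, up to universal constants, the probability with
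which one copy yields a maximally entangled pair of spin-qubits. For two
fermions in four modes this probability is $1-\sqrt{1-\eta^2}$. For weak
correlations it is asymptotic to $2(1-F)$, with or without pairing, and
uniformly in the numbers of particles and modes. With pairing it is at least
$1-F^2$, and it equals one as soon as $\lambda_N\leq1/2$ or
$\lambda_{N+1}\geq1/2$.

Two consequences are immediate. First, the singlet is equivalent under a
quadratic evolution to the magic state of Refs.~\cite{Bravyi06,Hebenstreit},
one copy of which implements a non-Gaussian gate with certainty. Any pure
state thus supplies such a gate with probability at least $1-F^2$. Second, we
obtain a heralded Bell test for indistinguishable particles, a topic raised
in Ref.~\cite{SL}. By (\ref{eta}), a determinant with exactly one electron on
each of two dots is a product of spin states. Consider a protocol without
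pairing whose success guarantees this single occupancy. On a mixture of
determinants it can never lead to a Bell violation in the two spins. On every
other pure state a suitable protocol leads to the maximal CHSH value, with the
probability given in (\ref{C}).

Several questions remain. We do not know whether the upper bound in (\ref{A})
is always attained for $N\geq3$, and we have made little effort to optimize
the constant $1/60$. Our protocols assume a known pure state and arbitrary
orbital rotations, and we have not bounded the classical cost of finding them.
It would also be interesting to know how many singlets can be extracted from
one copy of a strongly correlated state.

\end{document}
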